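\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pX}{{\sf X}}
\newcommand{\pE}{{\sf E}}
\newcommand{\pL}{{\sf C}_{L}}
\newcommand{\pR}{{\sf C}_{R}}
\begin{document}
\title{Ejecting the Entropy of Fermions from an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coldest states of the Hubbard model in optical lattices are made by transforming a band insulator, and they inherit its entropy. This insulator is purified by pushing its entropy into a reservoir, which requires a gap much larger than the temperature and leaves an entropy that grows with the atom number $N$. In this paper, we show that the entropy can instead be ejected by a fixed sequence of superlattice pulses that act in the same way on all double wells and on both spins. No heat bath, measurement, or site addressing is used. For ideal pulses we prove that an overfilled gas in a cube of side $L$ is turned by $O(L\ln L)$ pulses into a band insulator, and then a Mott insulator, which holds a finite fraction of the atoms and has a {\em total} entropy below $e^{-cN}$. The result applies to the repulsive Hubbard gas at any temperature once the chemical potential lies above the band. The exponent is optimal up to the constant $c$, and the number of pulses up to the logarithm.
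\end{abstract}

\maketitle

How cold a lattice Fermi gas can be made depends on the entropy of the state from which the experiment starts. The usual starting point is the band insulator, with two fermions on each site. Ho and Zhou\cite{HoZhou} proposed to prepare it by compressing the fermions inside a Bose-Einstein condensate, which takes up their entropy, and to expand it afterwards into a Mott insulator. The remaining entropy sits in a surface layer. They estimated that this limits the entropy per particle to $S/N\sim N^{-1/3}$, about $0.01$ for $N=10^{7}$. A shaped trap with a fermionic reservoir can serve the same purpose\cite{Bernier,HoZhou2}, and has given band insulators with $S/N=0.016(3)$\cite{Chiu} and $0.025(4)$\cite{Xu}. Isothermal compression in a bosonic bath has also been demonstrated recently\cite{Karpov}. All these methods rely on thermal equilibrium. In a lattice they need a gap far above the temperature, and they leave a Boltzmann density of defects, so that the total entropy grows with the sample.

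One can try to remove the defects dynamically. In quantum distillation\cite{distill}, singly occupied sites (singlons) escape from an expanding cloud while the doubly occupied ones (doublons) contract. Empty sites (holes) stay behind, and they are the main limit of that method\cite{Herbrych}. They also stay when singlons are removed directly\cite{Kiefer}. Algorithmic cooling can fill holes with global operations\cite{Vollbrecht,Popp}, but it uses state-dependent transport and discards atoms at each step. The protocol of ref.\cite{Tichy} squares the hole probability in each round, at the price of merging three sites into one, so that the sample shrinks geometrically. Rearrangement can keep the sample large, but needs imaging, feedback and addressing\cite{Vala}. Unitary data compression\cite{SV} presupposes a working quantum register.

We show below that the Hubbard Hamiltonian, with global control alone, squares the defect probability repeatedly {\em without} shrinking the sample to nothing, until the total entropy is exponentially small in $N$. To our knowledge, no earlier scheme for lattice fermions achieves this without measurement.

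\section{(A) The entropy ejection scheme:}

We consider a $d$-dimensional cubic lattice with sites $x_{1},\dots,x_{d}\geq1$, bounded by hard walls at $x_{i}=0$. The atoms start in the cube $1\leq x_{i}\leq L$, with $L$ even, and the rest of the lattice is empty. Along each axis, the {\em odd} bonds are $(1,2),(3,4),\dots$ and the {\em even} bonds are $(2,3),(4,5),\dots$. A {\em pulse} applies one two-site operation to all odd bonds, or to all even bonds, of one axis. A superlattice of period two provides this kind of control\cite{Kiefer,Calliari}. The scheme has four steps.

\noindent {\bf (I)} We apply pulses that move singlons and leave doublons and holes in order. The singlons fly off into the empty lattice, and the other sites close up against the wall.

\noindent {\bf (II)} We let each hole share the two atoms of a neighboring doublon. This makes two singlons, which are ejected as in {\bf (I)}. A hole survives only if it is paired with another hole.

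\noindent {\bf (III)} We repeat {\bf (II)}, doubling the distance between partners each time. After $k$ rounds, every pattern of fewer than $2^{k}$ holes in a row is gone. We then do the same along the other axes.

\noindent {\bf (IV)} We interleave the band insulator with empty sites and split each doublon into a singlet. This gives one fermion per site.

The only requirement on the initial state is that it have more doublons than holes, in the following sense. Let $N_{A}$ be the number of atoms on a set $A$ of sites. We call the gas {\em overfilled to level} $n_{*}>1$ if for each $\nu<n_{*}$ there is a $\gamma>0$, independent of $L$, such that
\begin{equation}
{\rm Prob}\,(N_{A}\leq\nu|A|)\leq e^{-\gamma|A|}
\label{over}\end{equation}
for all subsets $A$ of the cube. For independent, identically distributed sites with mean filling $n>1$, this is the Chernoff bound with $n_{*}=n$. It also holds for the exact Gibbs state of the Hubbard model on the cube,
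\begin{equation}
\hat K=-J\!\sum_{\langle x,y\rangle,\sigma}\! a^{\dagger}_{x\sigma}a^{}_{y\sigma}+U\sum_{x}n_{x\uparrow}n_{x\downarrow}-\mu\hat N ,
\label{K}\end{equation}
with $J,U\geq0$ and $\Delta\equiv\mu-U-2dJ>0$. We show in Section {\bf (E)} that at every temperature $T$ (with $k_{B}=1$) one can take
\begin{equation}
n_{*}=1+\tanh(\Delta/2T).
\label{nstar}\end{equation}
Neither $\Delta\gg T$ nor $T\gg J$ is needed.

\medskip\noindent{\bf Theorem.} {\em Let the gas be overfilled to level $n_{*}$, and let $\delta>0$. There is a $c>0$ such that, for all large $L$, a fixed sequence of $O(L\ln L)$ pulses brings a fixed box of at least $(n_{*}-1-\delta)L^{d}$ sites into the band insulating state. The failure probability and the total entropy of the box are both at most $e^{-cL^{d}}$. Another $L+1$ pulses turn these atoms into a Mott insulator of singlets, with the same bounds.}\medskip

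We begin with the pulses, and then follow the four steps.

\section{(B) Pulses on a double well:}

When the tunneling to other wells is off, a bond has the hamiltonian $-J\hat t+U\hat W+\zeta\hat B$. Here $\hat t=\sum_{\sigma}(a^{\dagger}_{1\sigma}a^{}_{2\sigma}+{\rm h.c.})$, $\hat W$ counts doublons, $\hat B=(\hat n_{1}-\hat n_{2})/2$, and $\zeta$ is the offset between the two sites. Turning on one term at a time gives
\begin{equation}
R(\theta)=e^{i\theta\hat t},\quad P(\phi)=e^{-i\phi\hat W},\quad Z(\chi)=e^{-i\chi\hat B}.
\end{equation}
All three are periodic, so their inverses are also available.

Let $(n,n')$ denote the occupations of the bond. The states $(0,0)$, $(2,2)$ and the spin triplets only acquire phases. If $n+n'$ is odd, $\hat W$ is a constant and $\hat t$ is a Pauli matrix that interchanges $n$ and $n'$. In that case $R(\pi/2)$ exchanges the occupations. The remaining states are the singlet $\ket{s}$ and $\ket{\pm}=(\ket{20}\pm\ket{02})/\sqrt2$, for which
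\begin{equation}
\hat t\ket{+}=2\ket{s},\quad \hat t\ket{s}=2\ket{+},\quad \hat t\ket{-}=0 .
\label{hop}\end{equation}

Our first pulse is $\pX=R(\pi/2)$. By eq.(\ref{hop}) it sends $\ket{20}$ to $-\ket{02}$ and back, so it exchanges the occupations in all cases.

The second is built from the echo
\begin{equation}
E(\theta)=R(\theta/2)P(\pi)R(\theta/2).
\end{equation}
For even $n+n'$, $\hat t$ changes $\hat W$ by one and anticommutes with $P(\pi)$, so that $E(\theta)=P(\pi)$ for every $\theta$. For odd $n+n'$, $E(\theta)=\pm R(\theta)$. We set $\pE=E(\pi/2)$.

For the third, let
\begin{align}
V&=Z(\pi/4)R(\pi/4)P(\pi/2)R(\pi/4),\nonumber\\
Y&=E(\pi/4)R(\pi/4).
\end{align}
Both exchange the occupations when $n+n'$ is odd. Eq.(\ref{hop}) gives
\begin{gather}
V\ket{20}=-\ket{+},\quad V\ket{02}=i\ket{-},\quad V\ket{s}=i\ket{s},\nonumber\\
Y\ket{+}=i\ket{s},\quad Y\ket{-}=-\ket{-}.
\end{gather}
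Hence $\pL=V^{-1}YV$ takes $\ket{20}$ to $\ket{s}$ and leaves $\ket{02}$ unchanged, up to phases. Reversing the offset gives its mirror image $\pR$.

All four pulses exchange $n$ and $n'$ when $n+n'$ is odd. On two atoms they act as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & $(2,0)$ & $(0,2)$ & $(1,1)$\\ \hline
$\pX$ & $(0,2)$ & $(2,0)$ & $(1,1)$\\
$\pE$ & $(2,0)$ & $(0,2)$ & $(1,1)$\\
$\pL$ & singlet & $(0,2)$ & not used\\
$\pR$ & $(2,0)$ & singlet & not used
\end{tabular}
\end{center}
Our sequences never apply $\pL$ or $\pR$ to a $(1,1)$ bond. Each pattern of occupations therefore evolves into a definite pattern, and we never need to know the spins or phases. (Driven Hubbard models that act as cellular automata were studied in ref.\cite{WK}.) If all patterns in some set end with a box full of doublons, then for {\em any} initial density matrix the box ends up full with at least the initial probability of that set. A full box has only one quantum state.

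Switching $U$ is convenient but not essential. The group generated by $R$, $P$ and $Z$ is the product of its semisimple part and the circle $P(\phi)$, so it is compact. On a compact connected group, a drift and bounded controls that generate the Lie algebra reach every element\cite{JS}. The same pulses can thus be made at fixed $U\neq0$ by varying $J$ and $\zeta$.

\section{(C) Ejection of singlons:}

Pulses along one axis act on each row separately, so we consider a single row $x=1,2,\dots$. Odd and even pulses always alternate. An odd pulse followed by an even one is a {\em period}. It is useful to unfold the row at the wall, with the coordinate
\begin{equation}
\xi=i\ \ {\rm for}\ x=2i-1,\qquad \xi=1-i\ \ {\rm for}\ x=2i .
\label{xi}\end{equation}
A period of exchanges moves the content of an odd site two sites to the right, and that of an even site two sites to the left, except that site 2 goes to site 1. In all cases $\xi\to\xi+1$.

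At the start of a period, we say that a singlon has {\em escaped} if it is on an odd site, and the only atoms to its right are singlons on odd sites. Such a singlon moves one site to the right under every pulse. Nothing moves faster, so it never again shares a bond with another atom, and can be ignored.

Now read the row from the wall and skip the singlons. This gives a sequence of {\em letters} 0 and 2, ending in infinitely many zeros, which we call the {\em tape}. It is the analog of the squeezed space of the Hubbard chain\cite{OS}.

\medskip\noindent{\bf Lemma 1.} {\em Suppose all atoms that have not escaped lie at $x\leq\Lambda$, with $\Lambda$ even. After $\Lambda$ periods of $\pE$, all singlons have escaped, the tape is unchanged, and site $x\leq\Lambda$ holds its $x$-th letter.}\medskip

\noindent{\em Proof.} $\pE$ never interchanges two letters, so it preserves the tape. The set of singly occupied sites moves as if every pulse were an exchange. Each singlon starts at $\xi\geq1-\Lambda/2$ and ends at $\xi\geq1+\Lambda/2$, which is an odd site beyond $\Lambda$. The first $\Lambda$ sites then hold the first $\Lambda$ letters, and these include all the doublons. $\square$\medskip

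We call this operation an {\em ejection}. After an ejection, the tape can be edited in two ways.

A {\em deletion} is a period in which one pulse is $\pL$ or $\pR$ and the other is $\pE$, followed by an ejection. It removes from the tape all pairs 20 (for $\pL$) or 02 (for $\pR$) that lie on the chosen bonds. Since the tape closes up against the wall and letters leave in adjacent pairs, every remaining letter keeps the parity of its position.

A {\em comparison} is a deletion with $\pL$ followed by one with $\pR$, both on the odd bonds. It removes all unequal pairs, and leaves a doubled tape $w_{1}w_{1}w_{2}w_{2}\cdots$. This is von Neumann's pairing of biased coins\cite{vN}, except that we keep the equal pairs.

\section{(D) Removal of holes:}

A comparison cannot remove two holes that share a bond. To separate them, we {\em shuffle} the doubled tape by applying $m$ periods of $\pX$. Extend $w$ to all integers by $w_{1-i}=w_{i}$. By eq.(\ref{xi}), position $\xi$ holds $w_{\xi}$ before the shuffle and $w_{\xi-m}$ after it. The $i$-th odd bond then holds
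\begin{equation}
(w_{i-m},\,w_{i+m}).
\label{shuffle}\end{equation}
A comparison now keeps the indices $i$ with $w_{i-m}=w_{i+m}$. This set is symmetric under $i\to1-i$. List it in increasing order as $\kappa(y)$, with $\kappa(1)$ its least positive member. The new tape is again doubled, with
\begin{equation}
w'_{y}=w_{\kappa(y)-m}=w_{\kappa(y)+m}.
\label{parents}\end{equation}
We call these two entries of $w$ the {\em parents} of $w'_{y}$.

For $r=2^{k}\leq L$, the {\em row sequence} consists of an ejection and a comparison, which give $w^{(0)}$, followed by $k$ rounds. Round $j$ is a shuffle with $m_{j}=2^{j-1}$ and a comparison, and gives $w^{(j)}$. By eq.(\ref{parents}), all doublons are back within $x\leq L$ after each round. Thus $\Lambda=L+r+2$ (rounded up to an even number) suffices for all $2k+3$ ejections, and the sequence has $O((k+1)L)$ pulses.

\medskip\noindent{\bf Lemma 2.} {\em Suppose all atoms that have not escaped lie at $x\leq L$. Let the first $\ell\leq L$ sites contain $h_{0}$ holes and $h_{1}$ singlons, and let their letters form $z_{0}$ pairs $00$ in the first comparison. If $2z_{0}<r$, in particular if $h_{0}<r$, the row sequence leaves doublons on the first
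\begin{equation}
\ell-h_{1}-2h_{0}-2r+1
\label{length}\end{equation}
sites.}\medskip

\noindent{\em Proof.} We first count the ancestors of a zero, in the spirit of the hierarchical error estimates of G\'acs\cite{Gacs}. We claim that a zero of $w^{(k)}$ has $2^{k-j}$ ancestors in $w^{(j)}$, all zeros, at mutual distances of at least $2^{j+1}$. This is trivial for $j=k$. Assume it for some $j\geq1$. The two parents of one entry are $2m_{j}=2^{j}$ apart. Since $\kappa$ never shortens a distance, parents of different entries are at least $2^{j+1}-2m_{j}=2^{j}$ apart. This proves the claim for $j-1$. A surviving zero therefore requires $r$ distinct zeros in $w^{(0)}$.

Next we find how many entries depend only on the first $\ell$ sites. These sites supply at least $(\ell-h_{1}-1)/2$ complete pairs to the first comparison, of which at most $h_{0}-2z_{0}$ are unequal. They give the first $a_{0}$ entries of $w^{(0)}$, where
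\begin{equation}
a_{0}\geq(\ell-h_{1}-1)/2-h_{0}+2z_{0}.
\label{a0}\end{equation}
Let $a_{j}$ be the number of indices in $[1,a_{j-1}-m_{j}]$ that are kept in round $j$, and let $z_{j}$ be the number of zeros among $w^{(j)}_{1},\dots,w^{(j)}_{a_{j}}$. The entries in $[1-a_{j},a_{j}]$ have their parents in $[1-a_{j-1},a_{j-1}]$.

Put $g_{j}=a_{j-1}-m_{j}-a_{j}$. If $a_{j-1}\geq m_{j}$, the indices in $[1-a_{j-1}+m_{j},\,a_{j-1}-m_{j}]$ include $2z_{j}$ that read two zeros, and $2g_{j}$ rejected ones that read one zero. Each of the $2z_{j-1}$ available zeros is read at most twice. Hence $4z_{j}+2g_{j}\leq4z_{j-1}$, or
\begin{equation}
g_{j}\leq2(z_{j-1}-z_{j}).
\end{equation}
If $a_{j-1}<m_{j}$, this holds because $g_{j}<0$ and $z_{j}=0$. Summing over $j$ gives $a_{k}\geq a_{0}-(r-1)-2z_{0}$. With eq.(\ref{a0}), $2a_{k}$ is at least the length (\ref{length}).

Finally, a zero among the first $a_{k}$ entries would need $r$ zeros in $[1-a_{0},a_{0}]$, which contains only $2z_{0}<r$. $\square$\medskip

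The number of holes that can be removed thus doubles with each round, whereas the cost in doublons is only of the order of that number. Using all the axes raises it to the $d$-th power, as in a product code\cite{Elias}. By a {\em defect} we mean any site that is not doubly occupied.

\medskip\noindent{\bf Lemma 3.} {\em Suppose all atoms lie in the cube, apart from singlons that have escaped along $x_{1}$. Let a box with sides $\ell_{1},\dots,\ell_{d}\leq L$, placed in the corner, contain fewer than $r^{d}$ defects. After the row sequence along $x_{1},\dots,x_{d}$ in turn, the corner box with sides $\ell_{i}-4r$ is full.}\medskip

\noindent{\em Proof.} Fewer than $r^{d-1}$ rows along $x_{1}$ have $r$ or more defects in the box. Every other row has $h_{0}<r$ and $h_{1}+2h_{0}<2r$, so by Lemma 2 its first $\ell_{1}-4r$ sites end up full. Each slice of the box at fixed $x_{1}\leq\ell_{1}-4r$ then has fewer than $r^{d-1}$ defects. Later pulses act within these slices, and the result follows by induction on $d$. $\square$\medskip

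Lemma 3 already suffices when the defects are dilute. For a hot gas we first thin them out. A {\em thinning cycle} is a deletion with $\pR$ on the odd bonds, followed by one with $\pR$ on the even bonds. It resembles the elimination rule of the box-ball system\cite{TS}.

\medskip\noindent{\bf Lemma 4.} {\em Let site $x$ be empty, and suppose $\sum_{y=x}^{x'}(n_{y}-1)\geq0$ for some $x'$ with $x<x'<x+2u$. An ejection followed by $u$ thinning cycles deletes this hole.}\medskip

\noindent{\em Proof.} Take the least such $x'$, and read 0 and 2 as opening and closing brackets. The letters from $x$ to $x'$ form a balanced string of at most $u$ pairs. The string begins with 0 and ends with 2, so no adjacent pair 02 straddles its ends. It therefore stays balanced under the deletions. As long as it is not empty, it contains an adjacent pair 02. This pair lies on an odd or an even bond and keeps its parity, so the next cycle removes it. $\square$

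\section{(E) Entropy of the band insulator:}

We can now prove the first part of the Theorem. We may assume $\delta<n_{*}-1$. Set $\nu=n_{*}-\delta/2$, and take $\gamma$ from eq.(\ref{over}). Let $\ell$ be the largest even integer not above $(\nu-1)L$. For a small $\epsilon>0$, let $r$ be the largest power of two not above $\epsilon L$. Define the constants
\begin{equation}
\alpha=\frac{1}{3}\Big(\frac{\epsilon}{2}\Big)^{d},\quad
q=\Big\lceil\frac{1}{\nu-1}\Big\rceil,\quad
b=\Big\lceil\frac{2q}{\gamma\alpha}\Big\rceil,
\end{equation}
so that $r^{d}>3\alpha L^{d}$. We apply an ejection and $u=(q+1)b$ thinning cycles along $x_{1}$, and then the sequences of Lemma 3. Since $u$ does not depend on $L$, this takes $O(L\ln L)$ pulses.

To count the defects left by the thinning, cut each row of the cube into blocks of $b$ sites, leaving a remainder at the far end. Call a row or a block {\em poor} if it initially has at most $\nu$ atoms per site. If the block of a hole is followed by $q$ blocks that are not poor, the sum in Lemma 4, taken to the end of these blocks, exceeds $-b+q(\nu-1)b\geq0$. The hole is then deleted. A surviving hole must lie in one of the $q$ blocks before a poor block, or in the last $(q+1)b$ sites of its row.

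Among the letters that come from the cube, the number of twos minus the number of zeros is $N_{\rm row}-L$, and thinning conserves it. A row that is not poor therefore keeps at least $\ell$ of these letters, and the only defects on its first $\ell$ sites are surviving holes. The box $\ell\times L^{d-1}$ thus contains at most
\begin{equation}
L\,{\cal N}_{\rm rows}+qb\,{\cal N}_{\rm blocks}+(q+1)bL^{d-1}
\label{count}\end{equation}
defects, where ${\cal N}_{\rm rows}$ and ${\cal N}_{\rm blocks}$ count the poor rows and blocks.

The last term is below $\alpha L^{d}$ for large $L$. Apply eq.(\ref{over}) to every union of rows, and to every union of blocks. The probability that one of the first two terms reaches $\alpha L^{d}$ is then at most
\begin{equation}
p_{f}=2^{L^{d-1}}e^{-\gamma\alpha L^{d}}+2^{L^{d}/b}e^{-\gamma\alpha L^{d}/q}.
\label{pf}\end{equation}
By our choice of $b$, this is exponentially small in $L^{d}$. In all other cases there are fewer than $r^{d}$ defects, and Lemma 3 fills a box of
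\begin{equation}
\Omega=(\ell-4r)(L-4r)^{d-1}
\end{equation}
sites. For small $\epsilon$ and large $L$, $\Omega\geq(n_{*}-1-\delta)L^{d}$.

The state of this box has weight at least $1-p_{f}$ on a single vector, in a space of dimension $4^{\Omega}$. For $p_{f}\leq1/2$ its entropy obeys
\begin{equation}
S\leq H_{2}(p_{f})+p_{f}\,\Omega\ln4 ,
\label{S}\end{equation}
where $H_{2}$ is the binary entropy. This is at most $e^{-cL^{d}}$ for some $c>0$, as claimed.

\medskip\noindent{\em The Gibbs state.} It remains to derive eq.(\ref{nstar}). Let $f(E)=1/(1+e^{E/T})$. In a Gibbs state, Jensen's inequality gives for any operator $O$ the energy-entropy bound\cite{AS}
\begin{equation}
\langle O^{\dagger}O\rangle\ln\frac{\langle O^{\dagger}O\rangle}{\langle OO^{\dagger}\rangle}\leq\frac{\langle O^{\dagger}[\hat K,O]\rangle}{T}.
\label{EEB}\end{equation}
Take $O=a^{\dagger}_{x\sigma}$ for the mode with the largest vacancy probability $\bar f=\langle a^{}_{x\sigma}a^{\dagger}_{x\sigma}\rangle$. Since $|\langle a^{}_{x\sigma}a^{\dagger}_{y\sigma}\rangle|\leq\bar f$, we have $\langle O^{\dagger}[\hat K,O]\rangle\leq(2dJ+U-\mu)\bar f$. Eq.(\ref{EEB}) then gives $\bar f\leq f(\Delta)$. If $\mu$ is lowered by at most $\lambda T$ on some sites, the same argument gives $\bar f\leq f(\Delta-\lambda T)$.

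Let $\hat M=2|A|-\hat N_{A}$, $\lambda>0$, and $\hat K(s)=e^{s\lambda\hat M}\hat Ke^{-s\lambda\hat M}$. The similarity transformations telescope, so that for every integer $m\geq1$
\begin{equation}
{\rm Tr}\,e^{\lambda\hat M}e^{-\hat K/T}={\rm Tr}\prod_{j=1}^{m}e^{\lambda\hat M/m}e^{-\hat K(1-j/m)/mT}.
\end{equation}
Combine the two exponentials in each factor, which makes no error as $m\to\infty$. Then use H\"older's inequality and the bound $\|e^{X}\|\leq\|e^{{\rm Re}X}\|$, which holds for every Schatten norm with ${\rm Re}X=(X+X^{\dagger})/2$\cite{Bhatia}. The result is
\begin{equation}
{\rm Tr}\,e^{\lambda\hat M}e^{-\hat K/T}\leq\max_{0\leq s\leq1}{\rm Tr}\,e^{\lambda\hat M-{\rm Re}\hat K(s)/T}.
\end{equation}
In ${\rm Re}\hat K(s)$, the tunneling on the bonds that leave $A$ is multiplied by $\cosh s\lambda$. It therefore differs from $\hat K$ by at most $4dJ(\cosh\lambda-1)|A|$ in norm. Moreover, the derivative of $\ln{\rm Tr}\,e^{\lambda\hat M-\hat K/T}$ with respect to $\lambda$ is the mean of $\hat M$ with $\mu$ lowered by $\lambda T$ on $A$. This is at most $2|A|f(\Delta-\lambda T)$. Markov's inequality now gives eq.(\ref{over}) with
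\begin{equation}
\gamma=\lambda\big[2-\nu-2f(\Delta-\lambda T)\big]-\frac{4dJ}{T}(\cosh\lambda-1).
\end{equation}
This is positive for small $\lambda$ whenever $\nu<2-2f(\Delta)$, which is eq.(\ref{nstar}).

\medskip\noindent{\em Optimality.} In the Gibbs state the cube is empty with probability at least $e^{-CL^{d}}$, for some constant $C$. After any number-conserving unitary, the target box is empty with at least this probability. Its state commutes with its atom number, so its entropy is at least that of the number distribution. If it is full with probability above $1/2$, then $S\geq e^{-CL^{d}}$. Only the constant $c$ can therefore be improved.

For the time, we use a light cone argument of the kind used for the third law\cite{MO}. Take independent sites, each empty with probability $p_{0}>0$. After any $\tau$ layers of number-conserving nearest-neighbor gates, a site is empty if the cube of side $2\tau+1$ around it was empty. This has probability at least $p_{0}^{(2\tau+1)^{d}}$. A failure probability $e^{-cL^{d}}$ thus needs $\tau$ of order $L$, and our sequence is within a logarithm of that.

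\medskip\noindent{\em An example.} The constants in eq.(\ref{pf}) are crude, and Lemma 2 gives better numbers directly. Let each spin state of each site be vacant independently with probability $0.15$. Then $n=1.7$ and $S/N\approx0.5$, the starting entropy quoted in ref.\cite{HoZhou}. The letters on the tape are independent, and are zero with probability $v=0.0225/0.745\approx0.030$. Away from the free end of the row, the first ejection leaves $S/N\leq H_{2}(v)/[2(1-v)]\approx0.070$. One comparison leaves pairs that are empty with probability $v'=v^{2}/[v^{2}+(1-v)^{2}]$. This gives $S/N\leq H_{2}(v')/[4(1-v')]\approx0.002$, with $82\%$ of the atoms kept.

Now take $L=200$ and $k=3$, and use a single axis, which takes about 3800 pulses. The probability that $z_{0}\geq4$ is at most $(100v^{2})^{4}/4!<2.9\times10^{-6}$. By the Chernoff bound, the probability that $h_{1}+2h_{0}\geq100$ is below $1.4\times10^{-6}$. In all other cases the first 86 sites of the row are full, and they hold half of its atoms. No singlons remain, so $\ln4$ can be replaced by $\ln2$ in eq.(\ref{S}), and
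\begin{equation}
S/N<2\times10^{-6}.
\end{equation}
For a cube of the same size ($N\approx1.4\times10^{7}$), the limit of isothermal compression in ref.\cite{HoZhou} is $9\times10^{-3}$.

\section{(F) Conversion to a Mott insulator:}

Step {\bf (IV)} needs no new operation. Consider a row through the full box along the last axis used. Its tape is doubled, with $w_{i}=2$ for $1-a\leq i\leq a$, where $2a$ is the length of the box. Also $w_{i}=0$ for $i>L/2$. We shuffle with $m=L/2$, which takes $L$ pulses. Then $w_{i+m}=0$ for all $i\geq1$, so by eq.(\ref{shuffle}) the odd bonds with $m-a<i\leq m+a$ all hold $(2,0)$. A single pulse $\pL$ turns each of them into a singlet.

The $2\Omega$ atoms of the band insulator now occupy a fixed box of $2\Omega$ sites, one per site, in a product of singlets. The failure probability is still at most $p_{f}$, and eq.(\ref{S}) holds with $\Omega$ replaced by $2\Omega$. This completes the proof of the Theorem. No assumption about adiabaticity or relaxation has been made. The final state is the one from which the ramps of refs.\cite{Lubasch,Xu} lead to the antiferromagnet.

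\section{(G) Imperfect pulses:}

The Theorem assumes ideal pulses. Two features make ejection less fragile than its length suggests. First, the echo $E(\theta)$ preserves the tape for every $\theta$. A tunneling rate that varies from bond to bond can therefore delay the singlons, but cannot damage the tape. Second, no number-conserving error can affect a bond in the state $(2,2)$ or $(0,0)$.

The second point can be made quantitative. Suppose that after each pulse every bond, independently with probability $\eta$, undergoes an arbitrary quantum operation that conserves its atom number. Consider the first ejection ($2L$ pulses) of a row with $M=2L-N_{\rm row}$ missing atoms, and fix $\ell\leq L$. Let $Q$ be the number of singlons plus the number of adjacent unequal letters. Let $F$ be the number of zeros among the first $\ell$ letters, plus the number of singlons that the remaining pulses, if ideal, would leave on the first $\ell$ sites. Ideal pulses conserve $Q$ and $F$. Initially $Q\leq M+1$, and at the end the first $\ell$ sites have at most $F$ defects.

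At most $Q$ of the bonds in a pulse hold one, two or three atoms. On such a bond, a fault can move a singlon, interchange two letters, or convert between an unequal pair of letters and two singlons. In each case $Q$ changes by at most 2 and $F$ by at most 3. Each pulse therefore multiplies $\langle Q\rangle$ by at most $1+2\eta$, and raises $\langle F\rangle$ by at most $3\eta\langle Q\rangle$. The mean number of defects exceeds its ideal value by at most
\begin{equation}
\tfrac{3}{2}(M+1)\big[(1+2\eta)^{2L}-1\big]\approx6\eta L(M+1),
\end{equation}
where the last form holds for $\eta L\ll1$. The added defect density is thus of order $\eta(M+1)$, although each site has been pulsed $2L$ times. This bound covers one ejection only. We have not shown that the full sequence is fault tolerant.

\section{Final Remarks:}

We have shown that the entropy left by compression, $S\sim N^{2/3}$, can be replaced by $S\leq e^{-cN}$, in a closed system and in a time of order $N^{1/3}\ln N$. The surface of the insulator is included in this count. All the randomness is carried by the escaped singlons and by the free ends of the rows, which lie outside the target box. {\em The band insulator is useful here because it is inert under every pulse, and the size of its gap plays no role.}

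The scheme has costs. For independent sites it keeps a fraction approaching $2(n-1)/n$ of the atoms, so the gas should be loaded well above one atom per site. The singlons need an empty lattice of length $O(L\ln L)$, or an edge at which they can leave. We have worked within the single band Hubbard model, without atom loss or light scattering, and in an experiment these processes and the quality of the pulses will set a floor. We have also not treated the last ramp from the singlets to a correlated state. Since our method accepts any overfilled gas, it can be applied after compression against a reservoir, and in that case only the first one or two steps should be needed. Whether the factor $\ln L$ can be removed with global pulses alone remains open.

\end{document}
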